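\documentclass[a4paper, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, mathtools}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\defi}[1]{\textit{#1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\nul}{null}

\title{Almost-equidistant sets in dimensions four and five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A subset of~$\R^d$ is \defi{almost equidistant} if every three of its points include two at distance~$1$. The largest size of such a set is shown to be~$12$ for~$d=4$, as conjectured by Balko, Pór, Scheucher, Swanepoel, and Valtr, and~$16$ for~$d=5$, so that the construction of Larman and Rogers is optimal. The previous upper bounds, $13$ and~$20$, came from computer searches. The proofs given here need no computer. They analyze low-rank matrices with triangle-free support, which in Euclidean space are indefinite. The upper bounds in dimensions~$6$ and~$7$ are improved as well.
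\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents


\section{Introduction}

A set~$X \subseteq \R^d$ is \defi{almost equidistant} if each of its $3$-subsets contains two points at Euclidean distance~$1$. Let~$f(d)$ be the largest cardinality of such a set. A \defi{full simplex} in~$X$ is a subset of~$d+1$ points with all pairwise distances equal to~$1$.

The problem goes back to a question of Erdős about nearly orthogonal lines. Rosenfeld~\cite{Rosenfeld} answered it by showing that an almost-equidistant set on a sphere of radius~$1/\sqrt2$ in~$\R^d$ has at most~$2d$ points, and Bezdek and Lángi~\cite{BL} obtained the bound~$2d+2$ for smaller spheres. For unrestricted sets, Polyanskii~\cite{Polyanskii} conjectured that~$f(d) = O(d)$, and Kupavskii, Mustafa, and Swanepoel~\cite{KMS} proved that~$f(d) = O(d^{4/3})$.

Exact values were known in three dimensions. Clearly~$f(1) = 4$. Bezdek, Naszódi, and Visy~\cite{BNV} showed that~$f(2) = 7$, and Györey~\cite{Gyorey} showed that~$f(3) = 10$. A construction of Larman and Rogers~\cite{LR} from~1972 gives~$f(5) \geq 16$. Balko, Pór, Scheucher, Swanepoel, and Valtr~\cite{BPSSV} proved that~$f(d) \geq 2d+4$ for~$d \geq 3$, and they enumerated graphs by computer to get the upper bounds in Table~\ref{tab:bounds}. On the basis of numerical experiments they conjectured that~$f(4) = 12$~\cite[Conjecture~1]{BPSSV}.

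This paper proves their conjecture and settles the next dimension too.

\begin{theorem}\label{thm:main}
One has~$f(4) = 12$ and~$f(5) = 16$.
\end{theorem}

\begin{table}[ht]
\begin{tabular}{l|cccc}
dimension~$d$ & 4 & 5 & 6 & 7\\ \hline
lower bound~\cite{BPSSV, LR} & 12 & 16 & 18 & 20\\
upper bound of~\cite{BPSSV} & 13 & 20 & 26 & 34\\
upper bound proved here & \textbf{12} & \textbf{16} & 25 & 31
\end{tabular}
\medskip
\caption{Bounds for~$f(d)$. Bold entries are sharp.}
\label{tab:bounds}
\end{table}

\subsection{Matrices with triangle-free support}

The approach shares its starting point with the work of Bachoc, Bekker, Moustrou, and Oliveira~\cite{BBMO} on spherical sets in which every triple contains a pair with a prescribed inner product~$t \leq 0$. Subtracting~$t$ from the entries of the Gram matrix leaves a matrix of low rank whose off-diagonal support is a triangle-free graph. Building on~\cite{Rosenfeld, BL, Deaett}, they show that the largest sets correspond to orthogonal matrices, and they classify these sets up to dimension~$5$ by reading geometry off the zero pattern. Two observations drive the classification: no two vertices of the graph have exactly one common neighbor, and a full simplex puts the matrix in a very restrictive block form.

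The Euclidean counterpart is the matrix with entries~$1 - \|x-y\|^2$. As noted by Polyanskii~\cite{Polyanskii}, it has rank at most~$d+2$ and at most one negative eigenvalue. It no longer leads to an orthogonal matrix, but both observations have loose analogues, one in each half of the proof.

\subsection{Sets without a full simplex}

The analogue of the first observation is that no closed neighborhood meets a minimal dependent set of rows in exactly one element. Together with small Ramsey numbers this gives the following result, proved in Section~\ref{sec:without}.

\begin{theorem}\label{thm:without}
An almost-equidistant set in~$\R^d$ without a full simplex has at most~$12$ points if~$d=4$ and at most~$16$ points if~$d=5$.
\end{theorem}

\subsection{Sets with a full simplex}

If a full simplex is present, then the block of the remaining points can be rescaled so that all its nonzero off-diagonal entries equal the same negative number. Section~\ref{sec:realizability} bounds the nullity of such blocks and finds the patterns that cannot be realized. Section~\ref{sec:with} then proves the second half of the upper bound.

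\begin{theorem}\label{thm:with}
An almost-equidistant set in~$\R^d$ with a full simplex has at most~$12$ points if~$d=4$ and at most~$16$ points if~$d=5$.
\end{theorem}

Section~\ref{sec:values} deduces Theorem~\ref{thm:main} and the last two columns of Table~\ref{tab:bounds}.

\begin{theorem}\label{thm:six-seven}
One has~$f(6) \leq 25$ and~$f(7) \leq 31$.
\end{theorem}


\section{Preliminaries}

Throughout, $X \subseteq \R^d$ is almost equidistant, $d \geq 4$, and~$n \coloneqq d+1$.

\subsection{Graphs}

Let~$H$ be the graph on~$X$ in which distinct points are adjacent if their distance is \emph{not}~$1$. Words like ``neighbor'' and ``independent set'' refer to~$H$, and the \defi{components} of~$S \subseteq X$ are those of the induced subgraph~$H[S]$. Write~$N(v)$ for the neighborhood of~$v$ and~$N[v] \coloneqq N(v) \cup \{v\}$. Say that~$v$ \defi{sees} the points of~$N[v]$.

The graph~$H$ is triangle free, so each~$N(v)$ is independent. An independent set is a regular simplex and hence has at most~$n$ points. Full simplices are the independent sets of size~$n$.

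Every triangle-free graph on~$R(3,k)$ vertices has an independent set of size~$k$, where the Ramsey numbers~$R(3,k)$ for~$k = 3, 4, 5, 7, 8$ are~$6$, $9$, $14$, $23$, $28$, respectively~\cite{GG, Radziszowski}. Moreover, there is only one triangle-free graph on~$13$ vertices without an independent $5$-set, namely the graph on~$\mathbb{Z}/13\mathbb{Z}$ in which~$i$ and~$j$ are adjacent if~$i - j \in \{\pm1, \pm5\}$~\cite{Kery, Radziszowski}.

\subsection{The lift}\label{sec:lift}

The following is a form of the classical inversive coordinates for unit spheres. Fix a similarity~$x \mapsto \xi(x)$ of ratio~$\sqrt2$ from~$\R^d$ onto the hyperplane of~$\R^n$ on which the coordinates sum to~$1$. With~$\mathbf1$ the all-ones vector, set
\[
  h(x) \coloneqq (\|\xi(x)\|^2 - 1)/2, \qquad z(x) \coloneqq \xi(x) - h(x)\mathbf1, \qquad \hat x \coloneqq (z(x), h(x)) \in \R^{n+1}.
\]
Equip~$\R^{n+1}$ with the form~$\langle (z,h), (z',h')\rangle \coloneqq z \cdot z' - nhh'$, of signature~$(n,1)$. Then
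\[
  \langle \hat x, \hat y\rangle = \xi(x) \cdot \xi(y) - h(x) - h(y) = 1 - \|x-y\|^2,
\]
so~$\langle \hat x, \hat y\rangle \neq 0$ exactly when~$x$ sees~$y$. Note also that
\begin{equation}\label{eq:sum}
  \mathbf1 \cdot z(x) + nh(x) = 1.
\end{equation}
For~$S \subseteq X$, let~$\rank S$ be the dimension of the span of the vectors~$\hat x$ with~$x \in S$, and let~$\nul S \coloneqq |S| - \rank S$. Thus~$\rank X \leq d+2$, and deleting a point from a set lowers its nullity by at most~$1$.

\begin{lemma}\label{lem:rank}
\leavevmode
\begin{enumerate}
\item Any three distinct points have rank~$3$.
\item If~$v \in X$ sees a point of~$S \subseteq X$, then~$\rank(S \setminus N[v]) \leq \rank S - 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If~$\sum \lambda_x \hat x = 0$, then~$\sum \lambda_x = 0$ by~\eqref{eq:sum}, and so~$\sum \lambda_x \xi(x) = 0$ and~$\sum \lambda_x \|\xi(x)\|^2 = 0$. A nontrivial relation of this kind among three points contradicts the strict convexity of the squared norm. This proves~(1). For~(2), the functional~$\langle \hat v, \cdot\rangle$ vanishes on the lifts of~$S \setminus N[v]$ but not on all lifts of~$S$.
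\end{proof}


\section{Sets without a full simplex}\label{sec:without}

\begin{lemma}\label{lem:thirteen}
If~$S \subseteq X$ has~$13$ points and no independent $5$-set, then~$\rank S \geq 7$.
\end{lemma}

\begin{proof}
Identify~$H[S]$ with the graph on~$\mathbb{Z}/13\mathbb{Z}$ above, and delete in turn the closed neighborhoods of~$0$, $4$, $8$, $12$, $3$, $1$, and~$5$. The sets removed at these seven steps are
\[
  \{0,1,5,8,12\},\quad \{3,4,9\},\quad \{7\},\quad \{11\},\quad \{2\},\quad \{6\},\quad \{10\}.
\]
By Lemma~\ref{lem:rank}, the rank drops at each step.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:without}]
For~$d = 4$ one has~$\rank X \leq 6$, so Lemma~\ref{lem:thirteen} gives the result.

Let~$d = 5$ and suppose that~$|X| = 17$. Then~$\rank X \leq 7$, and all degrees are at most~$5$ because there is no independent $6$-set. For any~$v$, the set~$X \setminus N[v]$ has rank at most~$6$ and no independent $5$-set, so it has at most~$12$ points. Hence every degree is~$4$ or~$5$.

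If~$u$ and~$v$ are distinct and nonadjacent, then~$X \setminus (N[u] \cup N[v])$ has no independent $4$-set, and so has at most~$8$ points. For such points, therefore,
\begin{equation}\label{eq:private}
  |N(u) \cup N(v)| \geq 7 \qquad\text{and}\qquad |N(u) \setminus N(v)| \geq 2.
\end{equation}

\medbreak\noindent
{\sc Sets of rank~$3$.} Call a $4$-set of rank~$3$ a \defi{square}. By Lemma~\ref{lem:rank}, no point sees exactly one point of a square~$Q$. In particular,~$H[Q]$ has no isolated vertex.

Suppose that~$u \in Q$ has at least two neighbors in~$Q$. It also has neighbors outside~$Q$, and each of them sees a second point of~$Q$, which is not adjacent to~$u$. So~$u$ has a unique nonneighbor~$v$ in~$Q \setminus \{u\}$, and~$N(u) \setminus Q \subseteq N(v)$. Since~$v$ is adjacent to one of the two neighbors of~$u$ in~$Q$, this contradicts~\eqref{eq:private}.

So a square induces two disjoint edges, and an outside point with a neighbor in one of these edges has a neighbor in the other. It follows that any five points have rank at least~$4$. Otherwise each of their five $4$-subsets would span two edges, and the five points would span~$10/3$ edges.

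\medbreak\noindent
{\sc A set of eight points.} There are nonadjacent points~$v$ and~$w$ with $|N(v) \cup N(w)| = 7$. Indeed, since~$17$ is odd, some point~$u$ has degree~$4$. If two of its neighbors have degree~$4$, take those two. If not, at least~$15$ edges join~$N(u)$ to the~$12$ points outside~$N[u]$. One of these points then has two common neighbors with~$u$; take it together with~$u$.

The set~$R \coloneqq X \setminus (N[v] \cup N[w])$ has eight points, rank at most~$5$, and no independent $4$-set. As~$R(3,3) = 6$, all degrees in~$H[R]$ are~$2$ or~$3$.

The graph~$H[R]$ has at least~$10$ edges. Suppose it has fewer, and let~$x$ be any of its vertices of degree~$2$. The five points of~$R \setminus N[x]$ contain neither a triangle nor an independent triple, so they induce a $5$-cycle. At most four edges remain, so both neighbors of~$x$ in~$R$ have degree~$2$. Hence the component of~$x$ in~$H[R]$ is a cycle of length at least~$4$. This cycle meets, and thus contains, a $5$-cycle that avoids~$x$, which is absurd.

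So at most~$8 \cdot 5 - 20 = 20$ edges leave~$R$. On the other hand, every~$u \in N(v) \cup N(w)$ has a neighbor in~$R$. If, say,~$u \in N(v)$ had none, then either~$u$ is adjacent to~$w$ and~$N(u) = \{v,w\}$, or it is not and~$N(u) \setminus N(w) = \{v\}$. Both are impossible.

Therefore one of the seven points of~$N(v) \cup N(w)$ has exactly one or two neighbors in~$R$. These neighbors are contained in a nonadjacent pair~$\{x,y\} \subseteq R$, and by Lemma~\ref{lem:rank} the $6$-set~$S \coloneqq R \setminus \{x,y\}$ has rank at most~$4$. Consequently no point sees exactly one point of~$S$, and if a point sees exactly two, then the other four form a square.

\medbreak\noindent
{\sc Case}~(i): $S$ contains no square. Every point that sees a point of~$S$ then sees at least three. So~$H[S]$ has minimum degree at least~$2$, and the neighborhood in~$S$ of an outside point is empty or an independent triple. Each point of~$S$ has a neighbor outside~$S$, and hence lies in an independent triple of~$S$.

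If~$H[S]$ is not bipartite, then it consists of a $5$-cycle and a sixth point with two neighbors on the cycle. These two neighbors lie in no independent triple, a contradiction. If~$H[S]$ is bipartite, then both sides have three points, and they are the only independent triples. Two points~$u$ and~$u'$ on the same side thus have the same neighbors outside~$S$. Hence~$|N(u) \setminus N(u')| \leq 1$, contrary to~\eqref{eq:private}.

\medbreak\noindent
{\sc Case}~(ii): $S$ contains a square. Let~$a_1a_2$ and~$b_1b_2$ be its edges, and let~$p$ and~$q$ be the other points of~$S$.

Suppose that a point of the square, say~$a_1$, is adjacent to neither~$p$ nor~$q$. Then~$\{b_1, b_2, p, q\}$ is a square. So~$pq$ is an edge, and its ends have no neighbor in~$\{b_1,b_2\}$, hence none in~$\{a_1,a_2\}$. Thus~$S$ induces three disjoint edges. Each of them contains a nonneighbor of~$x$, which gives an independent $4$-set in~$R$.

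So, after relabeling,~$p\,a_1a_2\,q\,b_2b_1$ is a $6$-cycle. Its two alternating triples are independent, so~$x$ has a neighbor in each. As~$H$ is triangle free,~$N(x) \cap S$ is a pair of opposite vertices of the cycle, and the same holds for~$y$. The set~$S \setminus N(x)$ is a square, so neither of the other two opposite pairs is an edge. One of them differs from~$N(y) \cap S$, and it forms an independent $4$-set with~$x$ and~$y$. This contradiction completes the proof.
\end{proof}


\section{Realizability relative to a simplex}\label{sec:realizability}

In this section~$X$ contains a full simplex~$\Delta = \{e_1, \ldots, e_n\}$, and~$Y \coloneqq X \setminus \Delta$. Choose the similarity of Section~\ref{sec:lift} so that~$\xi(e_i)$ is the $i$th standard basis vector. Then~$z_i(p) = \langle \hat p, \hat e_i\rangle$, so~$p \in Y$ is adjacent to~$e_i$ if and only if~$z_i(p) \neq 0$.

\subsection{Supports}

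Let~$p$, $q \in Y$ be distinct. If they have a common neighbor in~$\Delta$, then they are nonadjacent. If they have none, then~$\langle \hat p, \hat q\rangle = -nh(p)h(q)$.

Call~$p$ \defi{neutral} if~$h(p) = 0$. A neutral point is isolated in~$H[Y]$. It has at least three neighbors in~$\Delta$, because a unit vector with coordinate sum~$1$ and at most two nonzero coordinates is a standard basis vector.

If~$p$ is not neutral, set~$w(p) \coloneqq -z(p)/h(p)$, and call the set of indices~$i$ with~$w_i(p) \neq 0$ the \defi{support} of~$p$. Supports are nonempty, and they are assigned only to points that are not neutral. Two such points are adjacent if and only if their supports are disjoint, and
\begin{equation}\label{eq:product}
  w(p) \cdot w(q) = n \qquad\text{if~$p \neq q$ and their supports meet.}
\end{equation}
By~\eqref{eq:sum} one has~$1/h(p) = n - \mathbf1 \cdot w(p)$, so~$w = w(p)$ determines~$p$. The equation~$\langle \hat p, \hat p\rangle = 1$ becomes~$\|w\|^2 = n + (n - \mathbf1 \cdot w)^2$, that is,
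\begin{equation}\label{eq:quadric}
  \sum_{i<j} w_iw_j - n\sum_i w_i + \frac{n(n+1)}{2} = 0.
\end{equation}

A \defi{$k$-point} is a point of~$Y$ whose support has size~$k$. By~\eqref{eq:quadric}, if one nonzero coordinate of a $2$-point is~$x$, then the other is~$n/T(x)$, where
\[
  T(x) \coloneqq \frac{2n - 2x}{n + 1 - 2x}.
\]
Let~$\Gamma$ be the simple graph on~$\{1, \ldots, n\}$ whose edges are the supports of the $2$-points.

\begin{lemma}\label{lem:small}
\leavevmode
\begin{enumerate}
\item At most one point has support~$\{i\}$. If there is one, then no two other points have supports with intersection~$\{i\}$.
\item If two $2$-points have the same support, then~$|Y| \leq 2n-2$.
\item The length of every cycle of\/~$\Gamma$ is divisible by~$4$ if~$n = 5$ and by~$6$ if~$n = 7$. If~$n = 6$ or~$8$, then~$\Gamma$ is a forest.
\end{enumerate}
\end{lemma}

\begin{proof}
A point with support~$\{i\}$ has~$w_i = (n+1)/2$ by~\eqref{eq:quadric}. Every other point with~$i$ in its support then has~$w_i = 2n/(n+1)$. The square of this number is not~$n$, so~(1) follows from~\eqref{eq:product}.

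Suppose that~$p$ and~$p'$ both have support~$\{1,2\}$. They differ in both coordinates, so by~\eqref{eq:product} no support contains exactly one of~$1$ and~$2$. The points whose supports contain both, together with the neutral points, form an independent set. The other points of~$Y$ are neighbors of~$p$, and together with~$e_1$ and~$e_2$ they form an independent set too. This gives~(2).

Given a $k$-cycle in~$\Gamma$, orient it, choose a $2$-point for each edge, and record its coordinate at the tail of the edge. By~\eqref{eq:product}, each recorded number is the image under~$T$ of the previous one. So~$T^k$ has a real fixed point, and the $k$th power of
\[
  \begin{pmatrix} -2 & 2n\\ -2 & n+1\end{pmatrix}
\]
has a real eigenvector. This matrix has trace~$n-1$ and determinant~$2(n-1)$. For~$n \leq 8$ its eigenvalues are nonreal, and their ratio~$\zeta$ satisfies~$\zeta + \zeta^{-1} = (n-5)/2$. A real eigenvector of the $k$th power forces~$\zeta^k = 1$. Now~$\zeta$ has order~$4$ for~$n = 5$ and order~$6$ for~$n = 7$. For~$n = 6$ and~$8$ it is not a root of unity, since~$\zeta + \zeta^{-1}$ is not an algebraic integer.
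\end{proof}

\subsection{Linear dependencies}

Set~$\tilde p \coloneqq \hat p$ if~$p \in Y$ is neutral and~$\tilde p \coloneqq \hat p/h(p)$ otherwise. In the second case the last coordinate of~$\tilde p$ is~$1$. The Gram matrix of these vectors has entries~$-n$ on the edges of~$H[Y]$, positive entries~$n\varepsilon_p$ on the diagonal, and zeros elsewhere.

A \defi{dependency} of~$S \subseteq Y$ is a vector~$\lambda \in \R^Y$ that vanishes outside~$S$ and satisfies~$\sum \lambda_p \tilde p = 0$. The dependencies of~$S$ form a space of dimension~$\nul S$, and each of them satisfies
\begin{equation}\label{eq:dependency}
  \varepsilon_p \lambda_p = \sum_{q \in N(p) \cap S} \lambda_q \qquad\text{for all~$p \in Y$.}
\end{equation}

Call a component of~$S$ \defi{elliptic} if its Gram matrix is positive definite, \defi{parabolic} if it is positive semidefinite and singular, and \defi{hyperbolic} otherwise. This trichotomy and the argument below are familiar from the theory of hyperbolic reflection groups~\cite{Vinberg}.

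\begin{lemma}\label{lem:components}
Let~$S \subseteq Y$.
\begin{enumerate}
\item If~$S$ has a hyperbolic component~$C$, then all other components are elliptic and~$\nul S = \nul C$.
\item If~$S$ has exactly~$k \geq 1$ parabolic components, then~$\nul S = k-1$ and~$|S| \leq d+k$. Moreover, there is a vector~$\ell$ that, for each parabolic component~$C$, is a combination of the~$\tilde p$ with~$p \in C$ in which all coefficients are positive.
\end{enumerate}
\end{lemma}

\begin{proof}
A parabolic component~$C$ has at least two points, none of them neutral. By the Perron--Frobenius theorem, the kernel of its Gram matrix is spanned by a positive vector~$\mu$, normalized to have sum~$1$. The vector~$\ell_C \coloneqq \sum_{p \in C} \mu_p \tilde p$ has last coordinate~$1$ and is orthogonal to~$\tilde p$ for every~$p \in S$. In particular it is nonzero and isotropic. Note also that a dependency of~$S$ restricts on each component to a kernel vector of the Gram matrix.

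The span of a hyperbolic component contains a vector of negative norm, whose orthogonal complement is positive definite. So no other component is hyperbolic or parabolic, and~(1) follows.

In~(2) there is thus no hyperbolic component. Orthogonal isotropic vectors are proportional in signature~$(n,1)$, so all the~$\ell_C$ equal one vector~$\ell$. The dependencies are the combinations of the~$k$ kernel vectors with coefficient sum~$0$, whence~$\nul S = k-1$. Finally,~$\rank S \leq \dim \ell^\perp = d+1$.
\end{proof}

A \defi{thick path} or \defi{thick cycle} is obtained from a path or cycle in two steps. First, vertices are replaced by nonempty independent sets, called \defi{classes}, and edges by complete bipartite graphs. Then any number of \defi{pendant} vertices is added, each having one of the classes as its neighborhood. A bipartite graph is \defi{nested} if the neighborhoods of the vertices on one side form a chain under inclusion. The next lemma is a variant of zero forcing~\cite{AIM}.

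\begin{lemma}\label{lem:forcing}
Let~$S \subseteq Y$ and disregard the isolated vertices of~$H[S]$. Then $\nul S = 0$ if~$H[S]$ is complete bipartite, $\nul S \leq 1$ if it is nested or a thick path, and~$\nul S \leq 2$ if it is a thick cycle.
\end{lemma}

\begin{proof}
Let~$\lambda$ be a dependency of~$S$. By~\eqref{eq:dependency} it vanishes at isolated vertices, and it has the same sign ($+$, $-$, or~$0$) at points of~$S$ with the same neighbors in~$S$. So it vanishes on a set of such points as soon as one of its values there, or their sum, is zero.

On a complete bipartite graph,~$\lambda$ has the same sign everywhere. The last coordinate gives~$\sum \lambda_p = 0$, so~$\lambda = 0$.

On a thick path, impose the single linear condition that~$\lambda$ vanishes at a point of the first class. Then it vanishes on that class and on its pendant vertices, so~\eqref{eq:dependency} makes it vanish on the second class, and so on. On a thick cycle, start from two consecutive classes instead.

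For a nested graph, group one side into sets~$A_1$, \dots,~$A_r$ with common neighborhoods~$N_1 \subsetneq \cdots \subsetneq N_r$. Put~$B_1 \coloneqq N_1$ and~$B_i \coloneqq N_i \setminus N_{i-1}$ for~$i > 1$. Impose that~$\lambda$ vanishes at a point of~$A_1$. Then it vanishes on~$A_1$ and~$B_1$, and so its sum over~$A_1 \cup \cdots \cup A_r$ is zero. If it vanishes on~$A_j \cup B_j$ for all~$j < i$, then its sum over~$A_i \cup \cdots \cup A_r$ is zero, so it vanishes on~$B_i$ and then on~$A_i$. By induction~$\lambda = 0$.
\end{proof}

\subsection{The cross-polytope}

\begin{lemma}\label{lem:cross}
Let~$d = 4$ or~$5$ and~$|X| > 2d+4$. If~$S \subseteq Y$ has a parabolic component, then~$|S| \leq 2d-1$.
\end{lemma}

\begin{proof}
If there are~$k$ parabolic components, then~$2k \leq |S| \leq d+k$. So~$|S| \geq 2d$ implies that~$H[S]$ consists of~$d$ disjoint edges.

View these edges as segments in~$\R^d$. Each lies in the bisecting hyperplane of every other. Hence they are mutually orthogonal, and their midpoints all equal the common point of the~$d$ hyperplanes. Ends of different segments are at distance~$1$, so every segment has length~$\sqrt2$. After scaling by~$\sqrt2$ and choosing coordinates,~$S$ consists of the standard basis vectors of~$\R^d$ and their negatives.

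Any other point~$v$ of~$X$ is now at distance~$\sqrt2$ from an end of each segment. So all its coordinates are~$\pm t$, where~$t = (\|v\|^2-1)/2$, and~$dt^2 = 2t+1$. For~$d = 4$ and~$5$, both roots of this equation have irrational squares. The squared distance between two points with the same~$t$ is an integer multiple of~$4t^2$, so it is not~$2$ and the points are adjacent. Each root thus accounts for at most two points, and~$|X| \leq 2d+4$, a contradiction.
\end{proof}


\section{Sets with a full simplex}\label{sec:with}

To prove Theorem~\ref{thm:with}, assume throughout this section that~$X$ has a full simplex and that~$(d, |X|)$ is~$(4,13)$ or~$(5,17)$. For every choice of the full simplex~$\Delta$, the bound~$\rank Y \leq d+2$ gives
\begin{equation}\label{eq:goal}
  |Y| = 8,\ \nul Y \geq 2 \quad\text{if~$d = 4$;} \qquad |Y| = 11,\ \nul Y \geq 4 \quad\text{if~$d = 5$.}
\end{equation}
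Small sets of indices are written as words, so~$12$ stands for~$\{1,2\}$.

\subsection{Simplices with a common facet}

A $1$-point gives a second full simplex sharing a facet with~$\Delta$. The following lemma is used to rule this out.

\begin{lemma}\label{lem:labels}
Let~$F$, $P$, and~$Q$ be disjoint independent sets with~$|F| = 4$, and call~$N(p) \cap F$ the label of~$p$. Suppose that
\begin{enumerate}
\item two points of~$P \cup Q$ are adjacent if and only if their labels are disjoint;
\item for each~$A \in \{P,Q\}$, some full simplex contains~$F$, is disjoint from~$A$, and has no vertex outside~$F$ with a neighbor in~$A$.
\end{enumerate}
Then either the sets~$N(p) \cap Q$ with~$p \in P$ form a chain, or~$H[P \cup Q]$ consists of two complete bipartite graphs and isolated vertices.
\end{lemma}

\begin{proof}
By~(2), labels are nonempty, and Lemma~\ref{lem:small} applies to the labels of size at most~$2$ within~$P$ and within~$Q$.

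If the sets do not form a chain, then there are~$p$, $p' \in P$ and~$q$, $q' \in Q$ that span only the edges~$pq$ and~$p'q'$. Intersect the labels in each of the pairs~$pp'$, $pq'$, $p'q$, and~$qq'$. The four intersections are nonempty and pairwise disjoint. So~$F$ can be numbered in such a way that~$p$, $p'$, $q$, and~$q'$ have labels~$12$, $13$, $34$, and~$24$.

A label of size~$1$ would have to be~$1$ in~$P$ or~$4$ in~$Q$, and Lemma~\ref{lem:small}(1) excludes both. Hence adjacent points have complementary labels of size~$2$. The label~$23$ does not occur, as it would complete a triangle in either family, contrary to Lemma~\ref{lem:small}(3). So every edge joins labels~$12$ and~$34$ or labels~$13$ and~$24$.
\end{proof}

\begin{lemma}\label{lem:no-one}
There are no $1$-points.
\end{lemma}

\begin{proof}
Suppose that~$s$ has support~$\{n\}$. Then~$\Delta' \coloneqq (\Delta \setminus \{e_n\}) \cup \{s\}$ is a full simplex, and~$e_n$ is a $1$-point relative to it. Let~$P$ consist of the points other than~$s$ whose supports contain~$n$, and let~$Q$ consist of those whose supports do not. Both sets are independent, and~$Q = N(s) \cap Y$.

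The \defi{trace} of a point of~$P \cup Q$ is its support with~$n$ removed. By Lemma~\ref{lem:small}(1), two points of~$P \cup Q$ are adjacent if and only if their traces are disjoint. The traces describe the neighborhoods in~$\Delta$ of the points of~$Q$ and the neighborhoods in~$\Delta'$ of the points of~$P$.

\medbreak\noindent
{\sc Dimension~$4$.} Apply Lemma~\ref{lem:labels} with~$F = \Delta \cap \Delta'$, and then add~$s$ to the side of~$P$. Apart from isolated vertices,~$H[Y]$ is either nested or a thick path with five classes, the middle one being~$\{s\}$. So~$\nul Y \leq 1$, contrary to~\eqref{eq:goal}.

\medbreak\noindent
{\sc Dimension~$5$.} Suppose first that some full simplex has two $1$-points. Take it as~$\Delta$, and let~$s$ and~$s'$ have supports~$\{6\}$ and~$\{5\}$. These two points are adjacent, so every support contains~$5$ or~$6$. Points whose supports contain both are therefore isolated in~$H[Y]$.

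Let~$P_0$ consist of the points other than~$s$ whose supports contain~$6$ but not~$5$, and define~$Q_0$ symmetrically. Lemma~\ref{lem:labels} applies to these sets with~$F = \{e_1, \ldots, e_4\}$. Its first hypothesis follows from Lemma~\ref{lem:small}(1), and for the second use~$\Delta'$ and~$(\Delta \setminus \{e_5\}) \cup \{s'\}$. In both outcomes~$\nul(P_0 \cup Q_0) \leq 1$, by Lemmas~\ref{lem:components} and~\ref{lem:forcing}. Putting back~$s$, $s'$, and the isolated points gives~$\nul Y \leq 3$, contrary to~\eqref{eq:goal}.

So no full simplex has two $1$-points, and all traces are subsets of~$12345$ of size at least~$2$. Group the points with traces of size~$2$ into classes, according to their trace and to membership in~$P$ or~$Q$. By Lemma~\ref{lem:small}(3), neither family of traces contains a triangle, so each class is adjacent to at most two others. Within~$Y \setminus \{s\}$, a point with a larger trace is isolated or has a single class as its neighborhood.

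Thus every component of~$Y \setminus \{s\}$ is a thick path or a thick cycle. This set has~$10$ points, so by Lemma~\ref{lem:cross} no component is parabolic. Lemmas~\ref{lem:components} and~\ref{lem:forcing} give~$\nul(Y \setminus \{s\}) \leq 2$, and again~$\nul Y \leq 3$.
\end{proof}

\subsection{Spanning trees}

If a vertex~$i$ has degree at least~$3$ in~$\Gamma$, then~\eqref{eq:product} shows that all $2$-points with~$i$ in their support have the same $i$th coordinate, equal to~$\pm\sqrt n$. When~$\Gamma$ is a tree, this determines all the $2$-points.

\begin{lemma}\label{lem:tree}
If~$d = 5$, then there are at most four $2$-points.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:small}, the $2$-points have distinct supports and~$\Gamma$ is a forest. Suppose that there are five of them, so that~$\Gamma$ is a tree. Deleting leaves one at a time shows that their vectors~$w(p)$, and hence their lifts, are linearly independent. The points that see none of them thus have rank at most~$2$, so by Lemma~\ref{lem:rank} there are at most two such points. As~$|Y| = 11$, some $3$-point or $4$-point~$q$ has a support that misses an edge of~$\Gamma$. It remains to show that~$w(q)$ cannot satisfy~\eqref{eq:quadric}.

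Since~$H$ is triangle free,~$\Gamma$ does not have three disjoint edges, and so it is not a path. Let vertex~$1$ have degree at least~$3$. The $2$-points on its edges have coordinates~$\tau = \pm\sqrt6$ and~$r \coloneqq 6/T(\tau) = 3 - \tau/2$. As~$r^2 \neq 6$, no neighbor of~$1$ in~$\Gamma$ has degree at least~$3$. Up to relabeling, this leaves three trees:
\[
  \Gamma_1 = \{12,13,14,15,16\},\quad \Gamma_2 = \{12,13,14,15,56\},\quad \Gamma_3 = \{12,13,14,45,56\}.
\]
Put~$a \coloneqq T(\tau)$, $b \coloneqq T(a)$, and~$c \coloneqq T(b)$. Along a path that starts at vertex~$1$, the successive $2$-points have coordinates~$(\tau, 6/a)$, $(a, 6/b)$, and~$(b, 6/c)$. Put also
\[
  u \coloneqq \frac{(6-a^2)b}{6},\qquad v \coloneqq \frac{(6-ub)c}{6},\qquad g \coloneqq \frac{(6-b^2)c}{6},\qquad t \coloneqq \frac{6-r^2}{\tau}.
\]
The coordinates of~$w = w(q)$ are now found from~\eqref{eq:product}.

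If~$w_1 \neq 0$, then~$w$ takes the same value at all neighbors of~$1$ in~$\Gamma$. Since the support has size at least~$3$ and misses an edge, the only possibility is that~$\Gamma = \Gamma_3$ and~$w = (t,r,r,r,0,0)$.

If~$w_1 = 0$, then~$w$ is~$0$ or~$a$ at each neighbor of~$1$. For~$\Gamma_2$, the pair~$(w_5,w_6)$ is one of~$(0,0)$, $(0,b)$, and~$(a,u)$. For~$\Gamma_3$, the triple~$(w_4,w_5,w_6)$ is one of~$(0,0,0)$, $(0,0,c)$, $(0,b,g)$, and~$(a,u,v)$.

Table~\ref{tab:tree} lists the resulting possibilities for the three or four nonzero coordinates. All these numbers lie in~$\mathbb{Q}(\sqrt6)$ and~\eqref{eq:quadric} has rational coefficients, so by conjugation it suffices to test~$\tau = -\sqrt6$. Then, to four decimals,
\begin{align*}
  a &= 1.4202, & b &= 2.2020, & c &= 2.9261, & r &= 4.2247,\\
  u &= 1.4618, & v &= 1.3563, & g &= 0.5613, & t &= 4.8371.
\end{align*}
Equation~\eqref{eq:quadric} is linear in the last coordinate, and the table gives its solution. In every row this differs from each candidate by more than~$0.3$.
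\end{proof}

\begin{table}[ht]
\begin{tabular}{l|l|r}
other coordinates & last coordinate & value required by~\eqref{eq:quadric}\\ \hline
$a,a$ & $a$, $b$, $c$, or~$u$ & $1.89$\\
$a,a,a$ & $a$, $b$, or~$u$ & $0.86$\\
$a,u$ & $v$ & $1.86$\\
$a,a,u$ & $v$ & $0.80$\\
$a,b$ & $g$ & $1.01$\\
$a,a,b$ & $g$ & $-1.03$\\
$r,r,r$ & $t$ & $0.22$
\end{tabular}
\medskip
\caption{The candidates for the nonzero coordinates of~$w(q)$, up to order.}
\label{tab:tree}
\end{table}

\subsection{The remaining configurations}

\begin{proof}[Proof of Theorem~\ref{thm:with}]
A counterexample contains one of the size assumed in this section. By Lemma~\ref{lem:no-one}, every support has size at least~$2$.

\medbreak\noindent
{\sc Dimension~$4$.} By Lemma~\ref{lem:small}(3), the graph~$\Gamma$ is bipartite. So each of its edges is disjoint from at most two others. A $3$-point is adjacent within~$Y$ only to the $2$-points with the complementary support, and points with larger supports are isolated. Hence each component of~$Y$ is a single point, or a thick path or cycle whose classes correspond to edges of~$\Gamma$.

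No component is parabolic, by Lemma~\ref{lem:cross}. So by~\eqref{eq:goal} and Lemma~\ref{lem:components} one component has nullity at least~$2$, and it must be a thick cycle. The disjointness graph of the $2$-subsets of a $5$-set is the Petersen graph. It has girth~$5$, and each of its $5$-cycles is the edge set of a pentagon. Thus~$\Gamma$ has at least six edges, and it is the complete bipartite graph with sides, say,~$123$ and~$45$.

Vertices~$4$ and~$5$ have degree~$3$. So for~$j = 1$, $2$,~$3$ there is a unique point~$p_j$ with support~$\{j,4\}$, and its two nonzero coordinates do not depend on~$j$. The same holds for the points~$q_j$ with support~$\{j,5\}$. Let~$s$ and~$s'$ be the other two points of~$Y$; they are not adjacent to each other. If~$s$ were adjacent to~$p_1$, then its support would be~$235$, whereas~\eqref{eq:product} applied with~$q_1$ and with~$q_2$ gives~$w_1(s) = w_2(s)$. By symmetry,~$s$ and~$s'$ are at distance~$1$ from all the~$p_j$ and~$q_j$.

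Since~$h(p_j)$ does not depend on~$j$, the unit triangle~$p_1p_2p_3$ is homothetic to~$e_1e_2e_3$, with ratio~$\pm1$. So is~$q_1q_2q_3$. The centroids~$o$ and~$o'$ of the two triangles lie, together with~$s$ and~$s'$, in a plane orthogonal to that of~$e_1e_2e_3$. Both centroids are at distance~$\sqrt{2/3}$ from~$s$ and from~$s'$, so~$\|o-o'\|^2$ is~$0$ or~$5/3$. Moreover,~$\|p_1-q_1\|^2 - \|o-o'\|^2$ is~$0$ if the ratios agree and~$4/3$ if they do not. Hence~$\|p_1-q_1\| \neq 1$, although the supports of~$p_1$ and~$q_1$ meet. This is a contradiction.

\medbreak\noindent
{\sc Dimension~$5$.} Let~$B$ be obtained from~$Y$ by deleting the $2$-points. Then~$|B| \geq 7$ by Lemma~\ref{lem:tree}. Recall that the $2$-points correspond bijectively to the edges of the forest~$\Gamma$, no three of which are disjoint.

A component of~$B$ is either a single point or a complete bipartite graph whose sides have complementary supports of size~$3$. In the second case it determines a partition of~$123456$ into two triples. A $2$-point has a neighbor in the component if and only if its support lies inside one of these triples.

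\medbreak\noindent
{\sl Case (a):} $B$ has a parabolic component. By Lemma~\ref{lem:components}, the number~$k$ of such components is at least~$|B| - 5 \geq 2$. Let~$\ell$ be the vector from that lemma, and call a $2$-point~$p$ \defi{inner} if~$\langle \tilde p, \ell\rangle \neq 0$. An inner point has a neighbor in every parabolic component, and any other $2$-point has a neighbor in none. So the set obtained from~$Y$ by deleting the inner points still has a parabolic component. By Lemma~\ref{lem:cross} there are at least two inner points.

Up to relabeling, two of the~$k$ partitions are~$123|456$ and~$124|356$. The inner points must then have supports~$12$ and~$56$. No third partition keeps both of these pairs inside its triples, so~$k = 2$ and~$|B| = 7$. Hence there are two more $2$-points, whose supports are split by both partitions. Such a support is~$34$ or a subset of~$1256$. The first option gives three disjoint edges. So~$\Gamma$ has four edges on the vertex set~$1256$, and it is not a forest.

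\medbreak\noindent
{\sl Case (b):} $B$ has no parabolic component. Then~$\nul B = 0$ by Lemmas~\ref{lem:components} and~\ref{lem:forcing}. So~$|B| = 7$, there are four $2$-points, and the lifts of~$B$ form a basis of~$\R^7$. As the form is indefinite,~$B$ has a hyperbolic component~$C$. Let its sides~$C_1$ and~$C_2$ have supports~$123$ and~$456$.

If a $2$-point~$p$ had no neighbor in~$C$, then Lemma~\ref{lem:components} would give~$\nul(B \cup \{p\}) = \nul C = 0$, which is impossible for eight points. So each of the two triples contains two edges of~$\Gamma$. Say that~$p$ and~$p'$ have supports~$12$ and~$13$. Then~$C$ is the only component of~$B$ that contains both a neighbor of~$p$ and a neighbor of~$p'$.

Take a dependency~$\lambda$ of~$B \cup \{p\}$ with~$\lambda_p \neq 0$. It vanishes on the components of~$B$ without a neighbor of~$p$, since these are elliptic components of~$B \cup \{p\}$. So equation~\eqref{eq:dependency} at~$p'$ says that~$\lambda$ sums to zero over~$C_2$. The points of~$C_2$ have the same neighbors in~$B \cup \{p\}$, hence~$\lambda$ vanishes on~$C_2$, and then on~$C_1$. Equation~\eqref{eq:dependency} at a point of~$C_2$ now gives~$\lambda_p = 0$, a contradiction.
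\end{proof}


\section{Bounds in dimensions 4 to 7}\label{sec:values}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorems~\ref{thm:without} and~\ref{thm:with} give~$f(4) \leq 12$ and~$f(5) \leq 16$. The construction of~\cite{BPSSV} with~$2d+4$ points gives~$f(4) \geq 12$.

For~$d = 5$, the set of Larman and Rogers~\cite{LR} consists of the~$16$ vectors of even weight in~$\{0,1\}^5$, scaled by~$1/\sqrt2$. Their Hamming distances are~$2$ and~$4$, and the three distances within a triple add up to at most~$10$. So every triple contains a pair at Hamming distance~$2$, that is, at Euclidean distance~$1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:six-seven}]
Here~$n = 7$ or~$8$. If~$X$ has no full simplex, then~$|X| < R(3,n)$, so~$|X| \leq 22$ or~$27$, respectively. Otherwise, use the notation of Section~\ref{sec:realizability}.

If a point~$s$ has support~$\{i\}$, then~$Y \setminus N(s)$ and~$N(s)$ are independent, and the latter contains~$e_i$. So~$|Y| \leq 2n-1$. If two $2$-points have the same support, then~$|Y| \leq 2n-2$. In both cases~$|X| \leq 3n-1$, which suffices.

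In the remaining case there are at most seven $2$-points, by Lemma~\ref{lem:small}(3). Indeed,~$\Gamma$ is a forest on eight vertices, or a graph on seven vertices all of whose cycles have length~$6$, and such a graph has at most one cycle. Every other point of~$Y$ has at least three neighbors in~$\Delta$, and each point of~$\Delta$ has degree at most~$n$. Hence~$3|Y| - 7 \leq n^2$. This gives~$|X| \leq 25$ for~$n = 7$ and~$|X| \leq 31$ for~$n = 8$.
\end{proof}

The arguments above do not decide whether the set of Larman and Rogers is the only almost-equidistant set of~$16$ points in~$\R^5$.


\end{document}
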